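\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\K}{{\mathbf K}}
\newcommand{\G}{{\mathbf G}}
\newcommand{\N}{{\mathbf N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{\mathcal{M}^{+}}
\newcommand{\bb}{\mathfrak{b}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\allowdisplaybreaks

\begin{document}
\title[Sublinear equations and the domination principle]{Bilateral estimates for sublinear equations and the domination principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions of
\[ u=\mathbf{G}(\sigma u^q)+\mathbf{G}\mu \quad\textrm{in}\,\,\Omega,\qquad 0<q<1, \]
where $\sigma,\mu$ are Radon measures and $\mathbf{G}$ has a positive kernel $G$. Verbitsky proved bilateral pointwise estimates, an existence criterion and uniqueness for quasi-metric and quasi-metrically modifiable kernels. Using a new nonlinear potential, we extend all three to every kernel, symmetric or not, which satisfies the weak domination principle. We show that this principle is also necessary for estimates of this form. For an arbitrary positive kernel, we obtain bilateral estimates of the minimal solution.

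The results apply to $(-\Delta)^{\frac{\alpha}{2}}u=\sigma u^q+\mu$, $0<\alpha\le2$, in any domain with a Green function, and to the Laplacian on any non-parabolic manifold. In these cases the constants depend only on $q$, and they are optimal for the class of Green kernels.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\Omega$ is a second countable, locally compact Hausdorff space, and $\M(\Omega)$ is the cone of nonnegative Radon measures on it. We write $S_\nu$ for the support of $\nu$, $\Vert\nu\Vert$ for its mass, and $\nu_E$ for its restriction to $E$. A \textit{kernel} is a lower semicontinuous function $G\colon\Omega\times\Omega\to(0,+\infty]$ such that $G(x,\cdot)\not\equiv+\infty$ for every $x$. Symmetry is not assumed. The potential of $\nu$ is
\[
\G\nu(x)=\int_\Omega G(x,y)\,d\nu(y),\qquad x\in\Omega .
\]

Let $0<q<1$ and $\mu,\sigma\in\M(\Omega)$, where always $\sigma\neq0$. We are concerned with the equation
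\begin{equation}\label{eq}
u=\G(u^qd\sigma)+\G\mu\quad\textrm{in}\,\,\Omega .
\end{equation}
Denote its right-hand side by $Tu$. A Borel function $u\ge0$ is a \textit{subsolution} if $u\le Tu<\infty$ $d\sigma$-a.e. It is a \textit{nontrivial supersolution} if $u>0$ and $Tu\le u<\infty$ $d\sigma$-a.e., and a \textit{nontrivial solution} if it is both. Solutions which agree $d\sigma$-a.e. are identified.

Our aim is to determine the kernels for which these solutions obey matching upper and lower pointwise bounds. The starting point is a theorem of Verbitsky \cite{V1}. A symmetric kernel is \textit{quasi-metric} if $d=1/G$ satisfies $d(x,y)\le\kappa[d(x,z)+d(z,y)]$ for all $x,y,z$. It is \textit{quasi-metrically modifiable} if $G(x,y)/(m(x)m(y))$ is quasi-metric for some positive $m\in C(\Omega)$. For a Borel set $E$, let $\varkappa(E)$ be the best constant in
\[
\Vert\G\nu\Vert_{L^q(\Omega,\sigma_E)}\le\varkappa(E)\,\Vert\nu\Vert,\qquad\forall\,\nu\in\M(\Omega).
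\]
With $B(x,r)=\{y\colon G(x,y)>1/r\}$, put
\[
\K\sigma(x)=\int_0^\infty\frac{[\varkappa(B(x,r))]^{\frac{q}{1-q}}}{r^2}\,dr .
\]
This potential originates in the work of Cao and Verbitsky \cite{CV}. By \cite[Theorem 1.1]{V1}, if $G$ is quasi-metric, then \eqref{eq} has at most one nontrivial solution,
\begin{equation}\label{ver}
u\approx(\G\sigma)^{\frac1{1-q}}+\K\sigma+\G\mu ,
\end{equation}
and the solution exists exactly when the right-hand side is not identically infinite. A change of variables extends this to quasi-metrically modifiable kernels \cite[Theorem 1.2]{V1}; see also the survey \cite{V2}.

For Green's functions these hypotheses are geometric restrictions. They hold in bounded uniform domains and on non-parabolic complete manifolds with nonnegative Ricci curvature, but they fail already in a slab (Sec.~\ref{sec-kernels}). Outside this class, the lower bound in \eqref{ver} is known for symmetric kernels with the \textit{weak maximum principle} (WMP), which says that $\G\nu\le1$ on $S_\nu$ implies $\G\nu\le C$ in $\Omega$; see \cite{GV}, \cite{QV}, \cite{V1}.

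Uniqueness has a long history, including \cite{Kr}, \cite{BO} and, for bounded solutions in $\R^n$, the theorem of Brezis and Kamin \cite{BK}. In general domains it was proved for finite energy solutions by Seesanea and Verbitsky \cite{SV}. Hirata and Seesanea \cite{HS} proved it in regular domains, for solutions in $L^q(\Omega,\sigma)$ which are continuous up to the boundary. Recently Shwe, Hirata and Seesanea \cite{SHS} extended \eqref{ver} to several sublinear terms, again for quasi-metric and modifiable kernels, and deduced uniqueness of bounded solutions in bounded uniform domains and uniform cones. Klimsiak \cite{Kl} treats $L^p$ solutions for operators with compact resolvent.

We replace the geometric hypotheses by the following classical property (cf.\ \cite{GV}).

\smallskip\noindent
\textbf{Definition.} A kernel $G$ satisfies the \textit{weak domination principle} (WDP) with constant $\bb\ge1$ if
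\begin{equation}\label{wdp}
\G\omega\le\G\nu\ \textrm{ on } S_\omega\quad\Longrightarrow\quad\G\omega\le\bb\,\G\nu\ \textrm{ on }\{\G\omega<\infty\}
\end{equation}
for all $\omega,\nu\in\M(\Omega)$ such that $S_\omega$ is compact and $\G\omega$ is bounded on $S_\omega$.
\smallskip

Every quasi-metrically modifiable kernel has this property. So do Green's functions of arbitrary domains and manifolds, with $\bb=1$ (Sec.~\ref{sec-kernels}).

Estimate \eqref{ver} is false in this generality, so a different potential is needed. By a \textit{weight} we mean a Borel function $w\colon\Omega\to(0,+\infty]$ with $w\not\equiv+\infty$. Let $\Lambda(w)\in(0,+\infty]$ be the least constant such that
\begin{equation}\label{Lambda}
\int_\Omega(\G\nu)^q\,w\,d\sigma\le\Lambda(w)^{1-q}\Big(\int_\Omega w\,d\nu\Big)^q,\qquad\forall\,\nu\in\M(\Omega).
\end{equation}
We define
\begin{equation}\label{N}
\N\sigma(x)\defeq\Lambda(G(x,\cdot))=\sup_{\G\nu(x)\le1}\Big(\G[(\G\nu)^qd\sigma](x)\Big)^{\frac1{1-q}} .
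\end{equation}
Thus $\N\sigma(x)$ is given by one best constant of $(1,q)$-type, whereas $\K\sigma(x)$ is built from a one-parameter family of them. Inequality \eqref{Lambda} with the fixed weight $w=\min\{1,G(\cdot,x_0)\}$ serves as an existence criterion in \cite[Lemma 5.4]{V1}. The point of \eqref{N} is that, once the truncation is dropped and the pole is allowed to move, the best constant recovers the solution itself.

Here is our main result.

\begin{theorem}\label{thm-main}
Let $0<q<1$ and $\mu,\sigma\in\M(\Omega)$, $\sigma\ne0$. Suppose $G$ satisfies the {\rm(WDP)} with constant $\bb$, and set $c_0=(1-q)^{\frac1{1-q}}\bb^{-\frac q{1-q}}$.

{\rm(i)} Equation \eqref{eq} has at most one nontrivial solution $u$. It satisfies
\begin{equation}\label{main}
c_0\,\N\sigma(x)+\G\mu(x)\le u(x)\le\N\sigma(x)+\frac1{1-q}\,\G\mu(x)
\end{equation}
at every $x$ where $u(x)=Tu(x)$, and hence $d\sigma$-a.e.

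{\rm(ii)} Every nontrivial supersolution satisfies the lower bound wherever $u(x)\ge Tu(x)$. Every subsolution satisfies the upper bound wherever $u(x)\le Tu(x)$. Moreover, every subsolution lies below every nontrivial supersolution $d\sigma$-a.e.

{\rm(iii)} A nontrivial solution, or supersolution, exists if and only if $\N\sigma(x_0)+\G\mu(x_0)<\infty$ for some $x_0\in\Omega$.
\end{theorem}

\noindent
\textbf{Remarks.} 1. For quasi-metric kernels, $\N\sigma\approx(\G\sigma)^{\frac1{1-q}}+\K\sigma$, and $\N\sigma$ transforms under a modifier in the same way as $u$. Hence Theorem \ref{thm-main} contains Theorems 1.1 and 1.2 of \cite{V1}, up to the values of the constants (Sec.~\ref{sec-ex}).

2. In the class of kernels with $\bb=1$, none of the four coefficients in \eqref{main} can be improved while the others are kept (Example 1 in Sec.~\ref{sec-ex}).

3. Lemma \ref{lem-K} bounds $\N\sigma(x)$ from above by an integral of Wolff type in the constants $\varkappa(B(x,r))$, for every (WDP) kernel. However, no matching two-sided estimate in terms of the sizes of $\sigma(B(x,r))$ and $\varkappa(B(x,r))$ is possible (Example 2).

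4. The (WDP) cannot be replaced by symmetry and the (WMP). For the Bessel kernel of order $\alpha$, which has both of these properties, uniqueness holds for all $\sigma$ if and only if $\alpha\le2$ (Example 3).
\smallskip

For any kernel, if \eqref{eq} has a nontrivial supersolution, then it has a minimal nontrivial solution (Lemma \ref{lem-min}). We denote by $U_{\sigma,\mu}$ its representative which satisfies \eqref{eq} at every point. If there is no nontrivial supersolution, we set $U_{\sigma,\mu}\equiv+\infty$. The next theorem shows that the class of kernels in Theorem \ref{thm-main} cannot be enlarged, whatever potential is used in place of $\N\sigma$.

\begin{theorem}\label{thm-conv}
Let $G$ be a kernel and $0<q<1$. The following are equivalent.

{\rm(i)} $G$ satisfies the {\rm(WDP)}.

{\rm(ii)} There are constants $c,C>0$ and functions $\Phi_\sigma\colon\Omega\to[0,+\infty]$, independent of $\mu$, such that for all $\mu,\sigma\in\M(\Omega)$, $\sigma\neq0$,
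\begin{equation}\label{split}
c\,(\Phi_\sigma+\G\mu)\le U_{\sigma,\mu}\le C\,(\Phi_\sigma+\G\mu)\quad\textrm{in}\,\,\Omega .
\end{equation}
\end{theorem}

Without the (WDP), the contributions of $\sigma$ and $\mu$ no longer separate. Nevertheless the minimal solution still admits a bilateral estimate, in which one minimizes over weights.

\begin{theorem}\label{thm-any}
Let $G$ be an arbitrary kernel, $0<q<1$, and $\mu,\sigma\in\M(\Omega)$, $\sigma\ne0$. Set $c_1=(1-q)\,q^{\frac q{1-q}}$. Then for every $x\in\Omega$,
\begin{equation}\label{any}
\inf_w\Big[c_1\Lambda(w)+\int w\,d\mu\Big]\le U_{\sigma,\mu}(x)\le\inf_w\Big[\Lambda(w)+\frac1{1-q}\int w\,d\mu\Big],
\end{equation}
where $w$ runs over all weights with $w\ge G(x,\cdot)$. A nontrivial solution exists if and only if these infima are finite for some $x$.
\end{theorem}

For differential equations we obtain the following.

\begin{cor}\label{cor-pde}
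Let $0<q<1$ and $\mu,\sigma\in\M(\Omega)$, $\sigma\neq0$.

{\rm(i)} Let $0<\alpha\le2$, and let $\Omega\subseteq\R^n$ be any domain in which $(-\Delta)^{\frac\alpha2}$ has a positive Green function $G$. Then Theorem \ref{thm-main} applies, with $\bb=1$, to the problem
\[
(-\Delta)^{\frac\alpha2}u=\sigma u^q+\mu\quad\textrm{in}\,\,\Omega,\qquad u=0\quad\textrm{in}\,\,\Omega^c,
\]
understood in the sense of \eqref{eq}.

{\rm(ii)} Let $L$ be the Laplacian on a connected Riemannian manifold $\Omega$, or a symmetric, uniformly elliptic operator ${\rm div}(A\nabla\cdot)$ with bounded measurable coefficients in a domain $\Omega\subseteq\R^n$. Suppose $L$ has a minimal positive Green function $G$. Then $-Lu=\sigma u^q+\mu$ has a positive $L$-superharmonic solution if and only if $\N\sigma+\G\mu\not\equiv+\infty$. In that case each $L$-harmonic function $h\ge0$ is the greatest harmonic minorant of exactly one such solution $u$, and everywhere in $\Omega$,
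\begin{equation}\label{pde}
(1-q)^{\frac1{1-q}}\,\N\sigma+\G\mu+h\le u\le\N\sigma+\frac{\G\mu+h}{1-q}.
\end{equation}
\end{cor}

Theorem \ref{thm-f} below covers several sublinear terms and arbitrary data. In particular, it removes the uniformity of the domain from the uniqueness theorems of \cite{SHS}.

\section{Kernels and the domination principle}\label{sec-kernels}

We use the convention $0\cdot\infty=0$. A kernel has a positive lower bound on each compact subset of $\Omega\times\Omega$. Consequently, a Borel measure whose potential is finite at one point belongs to $\M(\Omega)$. This will be used without comment.

We first record an almost everywhere form of the (WDP).

\begin{lemma}\label{lem-ae}
Let $G$ satisfy the {\rm(WDP)}, and let $\omega,\nu\in\M(\Omega)$. Suppose $\G\omega<\infty$ and $\G\omega\le\G\nu$ $d\omega$-a.e. Then $\G\omega(x)\le\bb\,\G\nu(x)$ for every $x$ such that $G(x,\cdot)<\infty$ $d\omega$-a.e., in particular whenever $\G\omega(x)<\infty$.
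\end{lemma}

\begin{proof}
The Borel sets
\[
F_j=\{y\colon\ \G\omega(y)\le\min(j,\G\nu(y)),\ G(x,y)\le j\}
\]
increase to a set of full $\omega$-measure. If $K\subset F_j$ is compact, then \eqref{wdp} applies to $\omega_K$, and $\G\omega_K(x)<\infty$. Thus $\G\omega_K(x)\le\bb\,\G\nu(x)$. Take the supremum over $K$ and let $j\to\infty$.
\end{proof}

The following kernels are known to satisfy the (WDP) with $\bb=1$: the Green functions in Corollary \ref{cor-pde}, and the Bessel kernels, that is, the kernels of $(1-\Delta)^{-\frac\alpha2}$ on $\R^n$, for $0<\alpha\le2$. For the Laplacian this is the Maria--Frostman principle \cite[Theorem 5.1.11]{AG}; for the fractional Laplacian see also \cite{GV}. In each case $G$ is the potential density of a transient symmetric Hunt process, and the standard argument runs as follows (see \cite[Ch.~VI]{BG}). A measure $\omega$ as in \eqref{wdp} charges no polar set, so it is carried by the regular points of $K=S_\omega$. If $P_K$ denotes the hitting operator of $K$, Hunt's switching identity then gives $\G\omega=P_K\G\omega\le P_K\G\nu\le\G\nu$.

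Domination principles for quasi-metric kernels are discussed in \cite{GV}. We include a proof of the form needed here, which requires neither continuity nor finiteness of $G$. It combines a covering argument of the kind used in \cite[Lemma 4.2]{CV} with Ptolemy's inequality for a quasi-metric with constant $\kappa$ (\cite{FNV}, \cite[Sec.~5]{V1}):
\begin{equation}\label{ptolemy}
d(y,z)\,d(x,\zeta)\le4\kappa^2\big[d(y,\zeta)\,d(x,z)+d(x,y)\,d(\zeta,z)\big].
\end{equation}

\begin{lemma}\label{lem-qm}
If $G$ is quasi-metric, or quasi-metrically modifiable, with constant $\kappa$, then it satisfies the {\rm(WDP)} with $\bb=16\kappa^2$.
\end{lemma}

\begin{proof}
Replacing $\omega,\nu$ by $m\,\omega$, $m\,\nu$ shows that \eqref{wdp} is unaffected by a modifier $m$. So let $G$ be quasi-metric. Let $\omega\neq0$ and $\nu$ satisfy the hypotheses of \eqref{wdp}, and fix $x$ with $\G\omega(x)<\infty$. We may assume $\G\nu(x)<\infty$.

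Put $g=G(x,\cdot)$ and $X=\{g<\infty\}$. The measures $d\lambda=g\,d\omega$ and $d\tau=g\,d\nu$ are finite and carried by $X$, with $\Vert\lambda\Vert=\G\omega(x)$ and $\Vert\tau\Vert=\G\nu(x)$. By \eqref{ptolemy}, the function $\rho(y,z)=g(y)g(z)/G(y,z)$ satisfies the quasi-triangle inequality on $X$ with constant $k=4\kappa^2$. Let $D(y,r)=\{z\in X\colon\rho(y,z)<r\}$. For $y\in S\defeq S_\omega\cap X$ we have $0<\G\omega(y)<\infty$, and so
\begin{align*}
\int_0^\infty\frac{\lambda(D(y,3kr))}{r^2}\,dr&=\frac{3k\,\G\omega(y)}{g(y)}\\
&<\frac{4k\,\G\nu(y)}{g(y)}=4k\int_0^\infty\frac{\tau(D(y,r))}{r^2}\,dr .
\end{align*}
Hence there is $r_y>0$ with $\lambda(D(y,3kr_y))<4k\,\tau(D(y,r_y))$.

Fix a positive integer $R$, and let $S_R=\{y\in S\colon r_y\le R\}$. Vitali's selection procedure gives disjoint balls $D(y_i,r_{y_i})$, $y_i\in S_R$, such that each $D(y,r_y)$ with $y\in S_R$ meets one of them with $r_y\le2r_{y_i}$. For that index, $\rho(y_i,y)<3kr_{y_i}$. The selected family is countable, because its members have positive $\tau$-measure. Thus $S_R$ lies in the Borel set $A_R=\bigcup_iD(y_i,3kr_{y_i})$, and $\lambda(A_R)\le4k\Vert\tau\Vert$. Since $S\subset\liminf_RA_R$, Fatou's lemma gives $\Vert\lambda\Vert\le4k\Vert\tau\Vert$.
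\end{proof}

\noindent
\textbf{Remark.} The converse is false. Inequality \eqref{ptolemy} is unchanged when $d(x,y)$ is multiplied by $m(x)m(y)$, so it holds for all quasi-metrically modifiable kernels. For the Laplacian in the slab $\R^2\times(0,1)$, separation of variables gives $G\approx R^{-1/2}e^{-\pi R}$ for two points of the middle plane at distance $R\ge1$. The vertices of a large square in that plane violate \eqref{ptolemy}.

\section{Lower bounds for supersolutions}\label{sec-lower}

The next lemma is the basis of both the lower estimate and the comparison principle. As in \cite[Lemma 5.11]{QV} and \cite[Lemma 3.2]{V1}, we integrate a weak-type bound for a quotient of potentials, using the identity
\begin{equation}\label{kolm}
q\int_0^\infty t^{q-1}\min\Big(A,\frac Bt\Big)\,dt=\frac{A^{1-q}B^q}{1-q},\qquad A,B>0 .
\end{equation}
Here the weak-type bound is taken with respect to the measure $G(x,\cdot)\,d\omega$. This makes the result pointwise and removes the need for symmetry.

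\begin{lemma}\label{lem-key}
Let $G$ satisfy the {\rm(WDP)}. Let $\omega,\nu\in\M(\Omega)$, where $\omega\ne0$ and $\G\omega<\infty$ $d\omega$-a.e. Then, everywhere in $\Omega$,
\begin{equation}\label{key}
\G\Big[\Big(\frac{\G\nu}{\G\omega}\Big)^qd\omega\Big]\le\frac{\bb^q}{1-q}\,(\G\nu)^q\,(\G\omega)^{1-q}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$. We may assume that $\nu\neq0$ and that $\G\nu(x)$, $\G\omega(x)$ are finite. For $t>0$ let $E_t=\{\G\nu>t\,\G\omega\}$. On $E_t$ we have $\G\omega_{E_t}\le\G\omega<t^{-1}\G\nu$. By Lemma \ref{lem-ae},
\[
\G\omega_{E_t}(x)\le\min\big(\G\omega(x),\ \bb\,t^{-1}\G\nu(x)\big).
\]
The left-hand side of \eqref{key} at $x$ equals $q\int_0^\infty t^{q-1}\G\omega_{E_t}(x)\,dt$, and \eqref{kolm} finishes the proof.
\end{proof}

\begin{cor}\label{cor-lower}
Let $G$ satisfy the {\rm(WDP)}. If $u>0$ and $\G(u^qd\sigma)\le u<\infty$ $d\sigma$-a.e., then $\G(u^qd\sigma)\ge c_0\,\N\sigma$ everywhere in $\Omega$.
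\end{cor}

\begin{proof}
Let $d\omega=u^qd\sigma$. Then $d\sigma\le(\G\omega)^{-q}d\omega$. If $\G\nu(x)\le1$, Lemma \ref{lem-key} gives
\[
\G[(\G\nu)^qd\sigma](x)\le\frac{\bb^q}{1-q}\,(\G\omega(x))^{1-q}.
\]
Now take the supremum over $\nu$.
\end{proof}

For a single $\nu$, the last display is the estimate of Grigor'yan and Verbitsky \cite[Theorem 1.3]{GV}, transformed by the function $\G\nu$.

The second lower bound holds for all kernels. It is a form of Schur's test. The weight is the Neumann series of the adjoint linearized operator, a construction in the spirit of Gagliardo \cite{Ga}.

\begin{lemma}\label{lem-weight}
Let $G$ be an arbitrary kernel, and let $u$ be a nontrivial supersolution of \eqref{eq}. If $Tu(x)<\infty$, then there is a weight $w\ge G(x,\cdot)$ such that
\[
c_1\Lambda(w)+\int_\Omega w\,d\mu\le Tu(x).
\]
\end{lemma}

\begin{proof}
Define $w=\sum_{j\ge0}w_j$, where $w_0=G(x,\cdot)$ and
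\[
w_{j+1}(z)=q\int_\Omega G(y,z)\,u(y)^{q-1}w_j(y)\,d\sigma(y).
\]
By Tonelli's theorem,
\begin{equation}\label{adj}
\int w_{j+1}\,d\nu=q\int(\G\nu)\,u^{q-1}w_j\,d\sigma,\qquad\forall\,\nu\in\M(\Omega).
\end{equation}
Put $s_j=\int u^qw_j\,d\sigma$ and $m_j=\int w_j\,d\mu$, so that $s_0+m_0=Tu(x)$. For $d\nu=u^qd\sigma+d\mu$ we have $\G\nu\le u$ $d\sigma$-a.e., and \eqref{adj} yields $s_{j+1}+m_{j+1}\le q\,s_j$. Therefore $s\defeq\int u^qw\,d\sigma=\sum_js_j$ is finite, and in particular $w\not\equiv+\infty$. Summing over $j$, we get
\begin{equation}\label{sum}
(1-q)\,s+\int w\,d\mu\le Tu(x).
\end{equation}

For general $\nu$, summing \eqref{adj} gives $q\int(\G\nu)u^{q-1}w\,d\sigma\le\int w\,d\nu$. By H\"older's inequality,
\begin{align*}
\int(\G\nu)^qw\,d\sigma&\le\Big(\int(\G\nu)\,u^{q-1}w\,d\sigma\Big)^qs^{1-q}\\
&\le q^{-q}s^{1-q}\Big(\int w\,d\nu\Big)^q .
\end{align*}
Thus $c_1\Lambda(w)\le(1-q)s$, and the lemma follows from \eqref{sum}.
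\end{proof}

\section{Upper bounds for subsolutions}\label{sec-upper}

We first construct and estimate the minimal solution, for an arbitrary kernel. We then show that, under the (WDP), it dominates all subsolutions.

\begin{lemma}\label{lem-min}
Let $G$ be an arbitrary kernel. There is a Borel function $U\colon\Omega\to(0,+\infty]$ with $U=TU$ everywhere and the following properties.

{\rm(i)} $U\le Tv$ in $\Omega$ for every nontrivial supersolution $v$.

{\rm(ii)} Either $U\equiv+\infty$ and there is no nontrivial supersolution, or $U$ is the minimal nontrivial solution. Thus $U=U_{\sigma,\mu}$.

{\rm(iii)} If a weight $w$ has a positive lower bound on each compact set, then
\begin{equation}\label{apriori}
\int w\,(U^qd\sigma+d\mu)\le\Lambda(w)+\frac1{1-q}\int w\,d\mu .
\end{equation}
In particular, the right-hand side bounds $U(x)$ whenever $w\ge G(x,\cdot)$.
\end{lemma}

\begin{proof}
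Choose a compact set $K$ with $\sigma(K)>0$, and $\ell\in(0,\infty)$ with $G\ge\ell$ on $K\times K$. Set
\begin{equation}\label{iter}
a=(\ell\,\sigma(K))^{\frac1{1-q}},\qquad u_0=a\,\chi_K,\qquad u_{j+1}=Tu_j .
\end{equation}
On $K$ we have $u_1\ge\ell a^q\sigma(K)=a$. Hence $u_1\ge u_0$, the sequence increases, and its limit $U>0$ satisfies $U=TU$.

Let $v$ be a nontrivial supersolution and $I=\int_Kv^qd\sigma>0$. Then $v\ge\ell I$ $d\sigma$-a.e.\ on $K$. It follows that $I<\infty$ and $I\ge(\ell I)^q\sigma(K)$, that is, $\ell I\ge a$. So $u_0\le v$ $d\sigma$-a.e., and by induction $u_{j+1}\le Tv$ everywhere. This proves (i).

If $U(x)<\infty$ for one $x$, then $\int G(x,\cdot)U^qd\sigma<\infty$, and so $U<\infty$ $d\sigma$-a.e. Together with (i), this gives (ii).

In (iii) we may assume that $\Lambda=\Lambda(w)$ and $M=\int w\,d\mu$ are finite. Testing \eqref{Lambda} with a point mass $\delta_z$ such that $w(z)<\infty$ shows that $\int_Kw\,d\sigma<\infty$. Put $d\nu_j=u_j^qd\sigma+d\mu$ and $A_j=\int w\,d\nu_j$. Then $A_0<\infty$. If $A_j<\infty$, then $\nu_j\in\M(\Omega)$. Since $u_{j+1}=\G\nu_j$, we obtain
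\[
A_j\le A_{j+1}\le\Lambda^{1-q}A_j^q+M\le(1-q)\Lambda+qA_j+M .
\]
So all the $A_j$ are finite, and $A_j\le\Lambda+M/(1-q)$. Letting $j\to\infty$ gives \eqref{apriori}. If $w\ge G(x,\cdot)$, the left-hand side of \eqref{apriori} is at least $TU(x)=U(x)$.
\end{proof}

We prove the comparison principle for the more general operator
\begin{equation}\label{Tgen}
\mathcal Tu=\sum_{i=1}^p\G(u^{q_i}d\sigma_i)+f .
\end{equation}
Here $0<q_i<1$, the measures $\sigma_i\in\M(\Omega)$ are nonzero, and $f\ge0$ is a Borel function. Subsolutions, nontrivial supersolutions and nontrivial solutions of $u=\mathcal Tu$ are defined as before, with $\sigma=\sum_i\sigma_i$.

\begin{lemma}\label{lem-comp}
Let $G$ satisfy the {\rm(WDP)}. If $u$ is a subsolution and $v$ is a nontrivial supersolution for $\mathcal T$, then $u\le v$ $d\sigma$-a.e.
\end{lemma}

\begin{proof}
Let $q=\max_iq_i$, and put
\[
d\omega=\sum_iv^{q_i}d\sigma_i,\qquad d\tau=\sum_i(u^{q_i}-v^{q_i})_+\,d\sigma_i .
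\]
We have $0<\G\omega\le v<\infty$ and $\G\tau\le\mathcal Tu<\infty$ $d\sigma$-a.e. Hence $\omega,\tau\in\M(\Omega)$, and $\phi=\G\tau/\G\omega$ is defined and finite $d\sigma$-a.e. Moreover,
\[
u\le\mathcal Tu\le\mathcal Tv+\G\tau\le(1+\phi)\,v\qquad d\sigma\textrm{-a.e.}
\]
Inserting this into the definition of $\tau$, we find
\begin{equation}\label{tau}
d\tau\le[(1+\phi)^q-1]\,d\omega\le\min(\phi^q,\,q\phi)\,d\omega .
\end{equation}
The bound by $\phi^q$ and Lemma \ref{lem-key} give
\[
\G\tau\le\G(\phi^qd\omega)\le\frac{\bb^q}{1-q}\,(\G\tau)^q(\G\omega)^{1-q}.
\]
Thus $\phi^{1-q}\le\bb^q/(1-q)$ $d\sigma$-a.e., and $M=\Vert\phi\Vert_{L^\infty(\sigma)}$ is finite. The bound by $q\phi$ in \eqref{tau} now gives $\tau\le qM\omega$, whence $M\le qM$. So $M=0$, and $u\le v$ $d\sigma$-a.e.
\end{proof}

The final step is a variant of the familiar argument that comparable solutions of a sublinear equation coincide; see \cite{Kr}, and \cite{V1}, where its use is credited to F.~Nazarov.

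\section{Intrinsic potentials and examples}\label{sec-ex}

We now relate $\N\sigma$ to the constants $\varkappa(B(x,r))$. For $s>0$, let
\[
\K_s\sigma(x)=\bigg(\int_0^\infty\bigg[\frac{[\varkappa(B(x,r))]^{\frac q{1-q}}}r\bigg]^s\frac{dr}r\bigg)^{\frac1s},
\]
so that $\K_1\sigma=\K\sigma$.

\begin{lemma}\label{lem-K}
The following estimates hold everywhere in $\Omega$.

{\rm(i)} If $G$ is symmetric and satisfies the {\rm(WMP)}, then
$(\G\sigma)^{\frac1{1-q}}+\K\sigma\le C\,\N\sigma$, where $C$ depends only on $q$ and the constant in the {\rm(WMP)}.

{\rm(ii)} If $G$ is quasi-metric, then
$\N\sigma\le(4\kappa)^{\frac q{1-q}}[(\G\sigma)^{\frac1{1-q}}+\K\sigma]$.

{\rm(iii)} If $G$ satisfies the {\rm(WDP)}, then $\N\sigma\le c_0^{-1}\,\K_{1-q}\sigma$.
\end{lemma}

\begin{proof}
By \cite[Corollary 3.3]{V1}, the left-hand side in (i) is at most $C\,U_{\sigma,0}$, and $U_{\sigma,0}\le\N\sigma$ by Lemma \ref{lem-min}. Statement (ii) follows from \eqref{N} and \cite[Lemma 4.1]{V1}, according to which
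\[
\G[(\G\nu)^qd\sigma]\le(2\kappa)^q(\G\nu)^q\big[\G\sigma+(\K\sigma)^{1-q}\big]
\]
for quasi-metric kernels.

To prove (iii), fix $x$ with $\K_{1-q}\sigma(x)<\infty$. Then $\varkappa(B(x,r))$ is finite for all $r$ and tends to $0$ as $r\to0$. The latter forces $G(x,\cdot)<\infty$ $d\sigma$-a.e. Let $\G\nu(x)\le1$, and let $B=B(x,r)$ have positive $\sigma$-measure. Apply Lemma \ref{lem-min} to $\sigma_B$, with $\mu=0$ and $w\equiv1$. It provides a measure $d\omega=U^qd\sigma_B$ with $\G\omega=U<\infty$ $d\sigma_B$-a.e.\ and $\Vert\omega\Vert^{1-q}\le\varkappa(B)^q$.

For $E_t=\{\G\nu>t\,\G\omega\}$, Lemma \ref{lem-ae} gives $\omega(E_t)\le r\,\G\omega_{E_t}(x)\le\bb r/t$. By \eqref{kolm},
\[
\int_B(\G\nu)^qd\sigma=q\int_0^\infty t^{q-1}\omega(E_t)\,dt\le\frac{(\bb r)^q}{1-q}\,\varkappa(B)^q .
\]
Integration against $dr/r^2$ turns the left-hand side into $\G[(\G\nu)^qd\sigma](x)$, and (iii) follows.
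\end{proof}

Quasi-metric kernels satisfy the (WMP) \cite[Lemma 2.1]{V1}. For them, Lemmas \ref{lem-qm} and \ref{lem-K} show that \eqref{main} reduces to \eqref{ver}. Next, let $\widetilde G(x,y)=G(x,y)/(m(x)m(y))$ and $d\tilde\sigma=m^{1+q}d\sigma$. The substitution $d\tilde\nu=m\,d\nu$ in \eqref{N} gives $\N\sigma=m\,\widetilde\N\tilde\sigma$, where $\widetilde\N$ is built from $\widetilde G$. So for modifiable kernels \eqref{main} reduces to the estimates of \cite[Theorem 1.2]{V1}.

\smallskip\noindent
\textbf{Example 1} (the constants). Let $\Omega=(0,\infty)$ and $G(x,y)=\min(x,y)$. This is the Green function of $-d^2/dx^2$, so $\bb=1$. For $0<\beta<1$, the function $u(x)=x^\beta$ solves \eqref{eq} with $\mu=0$ and $d\sigma=\beta(1-\beta)y^{\beta-2-\beta q}dy$. Testing \eqref{N} at $x=1$ with $\nu=\delta_R$ and letting $R\to\infty$, we get
\[
[\N\sigma(1)]^{1-q}\ge\int_1^\infty y^q\,d\sigma(y)=\frac\beta{1-q}.
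\]
Since $u(1)=1$ and $\beta$ may be close to $1$, the constant $c_0$ is optimal.

Now take $\sigma=\delta_1$ and $\mu=t\,\delta_1$. Then $\N\sigma(1)=1$, $\G\mu(1)=t$, and $u(1)=u(1)^q+t$. Thus $u(1)=1+\frac t{1-q}+o(t)$ as $t\to0$, and $u(1)\sim t$ as $t\to\infty$. This accounts for the other three coefficients in \eqref{main}.

\smallskip\noindent
\textbf{Example 2} (the balls $B(x,r)$ do not determine the solution). Let $G$ be the Green function of the Laplacian in the unit ball of $\R^3$, and write $\delta(y)=1-|y|$. The sets $B(0,r)$ are Euclidean balls centered at $0$, $G(0,\cdot)\ge\delta/(4\pi)$, and
\[
G(y,z)\approx\frac1{|y-z|}\min\Big(1,\frac{\delta(y)\delta(z)}{|y-z|^2}\Big).
\]
Let $t_k=8^{-k}$, $k\ge1$, and let $\xi_k$ be unit vectors. Let $Q_k$ be the closed ball with center $(1-t_k)\xi_k$ and radius $t_k/4$, and let $\lambda_k$ be normalized Lebesgue measure on $Q_k$. Treating separately the points within $t_k/2$ of the center of $Q_k$ and the remaining ones, we find
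\begin{equation}\label{lam}
\G\lambda_k(z)\approx\frac{t_k\,\delta(z)}{(t_k+|z-\xi_k|)^3},\qquad z\in\Omega .
\end{equation}
For $\gamma>0$, put $\sigma=\sum_kk^{-\gamma}t_k^{2q-1}\lambda_k$. Implied constants below depend only on $q$ and $\gamma$. Since $G(0,\cdot)\approx t_k$ on $Q_k$, we have $\G\sigma(0)<\infty$ and
\begin{equation}\label{test}
\G[(\G\nu)^qd\sigma](0)\approx\sum_kk^{-\gamma}\int(t_k^2\,\G\nu)^q\,d\lambda_k .
\end{equation}

By \eqref{lam}, $\G\lambda_k\lesssim1/t_k$ in $\Omega$, and $\G\lambda_k\approx1/t_k$ on $Q_k$. Jensen's inequality and the test measure $\lambda_k$ then give $\varkappa(Q_k)^q\approx k^{-\gamma}t_k^{q-1}$. If $k$ is the largest index with $Q_k\subset B(0,r)$, then $r\approx1/t_k$, and $B(0,r)$ misses $Q_j$ for $j\ge k+2$. As $\varkappa(\cdot)^q$ is monotone and subadditive, $\varkappa(B(0,r))^q\approx k^{-\gamma}t_k^{q-1}$. Hence, for any choice of the $\xi_k$,
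\begin{equation}\label{Ks}
\K_s\sigma(0)<\infty\quad\Longleftrightarrow\quad\gamma s>1-q .
\end{equation}

Let $\sigma'$ correspond to $\xi_k=(\cos2^{-k},\sin2^{-k},0)$. The sets $\{|z-\xi_k|<2^{-k-3}\}$ are disjoint, so the functions $p_k(z)=t_k^3(t_k+|z-\xi_k|)^{-3}$ have a bounded sum. By \eqref{lam}, $t_k^2\,\G\lambda_k\lesssim p_k\,G(0,\cdot)$. Consequently $\sum_kt_k^2\int\G\nu\,d\lambda_k\lesssim\G\nu(0)$. Applying the inequalities of Jensen and H\"older in \eqref{test}, we obtain
\[
\N\sigma'(0)\lesssim\sum_kk^{-\frac\gamma{1-q}}<\infty\qquad\textrm{if}\,\,\gamma>1-q .
\]

Let $\sigma''$ correspond to the choice in which every $\xi_k$ equals the first vector above. For $\nu=\lambda_j/\G\lambda_j(0)$, \eqref{lam} gives $t_k^2\,\G\nu\approx1$ on $Q_k$ for all $k\le j$. Letting $j\to\infty$ in \eqref{test}, we see that $\N\sigma''(0)=\infty$ if $\gamma\le1$.

Take $\gamma=1$. For every $r>0$, the measures $\sigma'$ and $\sigma''$ give the same mass to $B(0,r)$, and their constants $\varkappa(B(0,r))$ are comparable. By Lemma \ref{lem-min}, the homogeneous equation has a nontrivial solution for $\sigma'$. It has none for $\sigma''$: the potential $\G(u^qd\sigma'')$ would be harmonic near $0$, hence finite there, contrary to Corollary \ref{cor-lower}.

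By \eqref{Ks}, the same $\sigma''$ shows that $\K_{1-q}$ in Lemma \ref{lem-K}(iii) cannot be replaced by $\K_s$ with $s>1-q$. The measure $\sigma'$ with $\gamma=(1-q)/s$ shows that $\K_1$ in Lemma \ref{lem-K}(i) cannot be replaced by $\K_s$ with $s<1$.

\smallskip\noindent
\textbf{Example 3} (non-uniqueness). Bessel kernels on $\R^n$ are radially decreasing, so they satisfy the (WMP) \cite[Theorem 2.6.2]{AH}. For $0<\alpha\le2$ they satisfy the (WDP), and uniqueness holds by Lemma \ref{lem-comp}. We show that it fails for every $\alpha>2$ and $0<q<1$. Integrating out $n-1$ variables produces the one-dimensional Bessel kernel of the same order, so it suffices to take $n=1$. Then
\[
G(x,y)\approx(1+|x-y|)^\beta e^{-|x-y|},\qquad\beta=\tfrac\alpha2-1>0 .
\]

Let $a_j=\exp(-q^{-j})$, $j\ge1$, so that $a_{j+1}^q=a_j$. Choose $x_j\ge2^j$ with $x_{j+1}\ge2x_j$ and $x_j^{-\beta}\le a_j$. Put
\[
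m_j=2^{-j}x_j^{-\beta}e^{x_j},\qquad\omega=\sum_jm_j\delta_{x_j},\qquad u=\G\omega .
\]
For $i>j$ we have $m_iG(x_j,x_i)\approx2^{-i}e^{x_j}$. For $i<j$ we have $m_iG(x_j,x_i)\lesssim2^{-i}x_j^\beta\lesssim2^{-i}m_j$. Therefore
\[
u(x_j)\approx2^{-j}e^{x_j},\qquad\sum_{i\le j}m_iG(x_j,x_i)\le C\,a_j\,u(x_j).
\]
Thus $u$ is a nontrivial solution of \eqref{eq} with $d\sigma=u^{-q}d\omega$ and $\mu=0$. If $v(x_j)=a_ju(x_j)$, then
\begin{align*}
\G(v^qd\sigma)(x_j)&=\sum_ia_i^q\,m_iG(x_j,x_i)\\
&\le(Ca_j+a_{j+1}^q)\,u(x_j)=(C+1)\,v(x_j).
\end{align*}
Hence $(C+1)^{\frac1{1-q}}v$ is a nontrivial supersolution. By Lemma \ref{lem-min}, $U_{\sigma,0}$ is a nontrivial solution with $U_{\sigma,0}(x_j)/u(x_j)\to0$. So there are two solutions, and they are not even comparable. (For the Gaussian kernel, a constant and a rapidly growing solution are known to coexist in the $p$-adic string equation; see \cite{VV}.)

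\section{Proofs of Theorems \ref{thm-main}--\ref{thm-any}, Corollary \ref{cor-pde}, and Theorem \ref{thm-f}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $U=U_{\sigma,\mu}$. Lemma \ref{lem-min}(iii) with $w=G(x,\cdot)$ gives
\begin{equation}\label{Uup}
U\le\N\sigma+\frac1{1-q}\,\G\mu\quad\textrm{in}\,\,\Omega .
\end{equation}
If $u$ is a nontrivial supersolution, Corollary \ref{cor-lower} gives
\begin{equation}\label{Tlow}
Tu\ge c_0\,\N\sigma+\G\mu\quad\textrm{in}\,\,\Omega .
\end{equation}
If $u$ is a subsolution, then $Tu\le U$ everywhere. This is trivial when $U\equiv+\infty$. Otherwise $U$ is a nontrivial solution, so $u\le U$ $d\sigma$-a.e.\ by Lemma \ref{lem-comp}, and $Tu\le TU=U$. These facts and Lemma \ref{lem-comp} prove (ii), and (i) follows from (ii).

If a nontrivial supersolution exists, then $\N\sigma+\G\mu<\infty$ $d\sigma$-a.e.\ by \eqref{Tlow}. Conversely, if this sum is finite at one point, then $U\not\equiv+\infty$ by \eqref{Uup}, and $U$ is a nontrivial solution. This proves (iii).
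\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conv}]
Under the (WDP), \eqref{Uup} and \eqref{Tlow} give \eqref{split} with $\Phi_\sigma=\N\sigma$; the lower bound is trivial if $U_{\sigma,\mu}\equiv+\infty$.

Conversely, \eqref{split} implies that, for some $A\ge1$ and all $\sigma\ne0$ and $\mu$,
\begin{equation}\label{A}
U_{\sigma,\mu}\le A\,(U_{\sigma,0}+\G\mu)\quad\textrm{in}\,\,\Omega .
\end{equation}
Let $\omega\neq0$ have compact support, and suppose that $\G\omega$ is bounded and $\G\omega\le\G\nu$ on $S_\omega$. Since $\G\omega$ also has a positive lower bound on $S_\omega$, the measure $d\sigma=(\G\omega)^{-q}d\omega$ is a nonzero Radon measure. The function $\G\omega$ is a nontrivial solution of the homogeneous equation for $\sigma$. By Lemma \ref{lem-min}(i), $U_{\sigma,0}\le\G\omega$ in $\Omega$.

Take $\mu=t\nu$ with $t=(2A)^{1/q}$. Then $U_{\sigma,\mu}\ge t\,\G\nu\ge t\,\G\omega$ on $S_\omega$. Using the equation and then \eqref{A}, we obtain
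\[
2A\,\G\omega=t^q\,\G\omega\le\G(U_{\sigma,\mu}^q\,d\sigma)\le U_{\sigma,\mu}\le A\,\G\omega+At\,\G\nu\quad\textrm{in}\,\,\Omega .
\]
Thus $\G\omega\le t\,\G\nu$ wherever $\G\omega<\infty$. This is the (WDP) with $\bb=(2A)^{1/q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-any}]
The upper bound is Lemma \ref{lem-min}(iii). For the lower bound we may assume $U_{\sigma,\mu}(x)<\infty$. Then $U_{\sigma,\mu}$ is a nontrivial solution, and Lemma \ref{lem-weight} applies to it. The existence criterion follows from \eqref{any} and Lemma \ref{lem-min}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-pde}]
The kernels in question satisfy the (WDP) with $\bb=1$, which proves (i).

In (ii), the Riesz decomposition shows that the positive superharmonic solutions with greatest harmonic minorant $h$ are precisely the positive functions $u\not\equiv+\infty$ such that
\begin{equation}\label{riesz}
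u=\G(u^qd\sigma)+\G\mu+h\quad\textrm{in}\,\,\Omega .
\end{equation}
Such a function is finite $d\sigma$-a.e.\ and is a nontrivial supersolution of \eqref{eq}. Hence the condition $\N\sigma+\G\mu\not\equiv+\infty$ is necessary. By Lemma \ref{lem-comp} with $f=\G\mu+h$, two such functions agree $d\sigma$-a.e., and then everywhere by \eqref{riesz}.

Suppose now that $\N\sigma+\G\mu\not\equiv+\infty$, and fix $x_0\in\Omega$. The superharmonic functions $\min(h,kG(\cdot,x_0))$ are dominated by potentials, so they are potentials $\G\mu_k$, and they increase to $h$. By \eqref{iter}, the functions $U_{\sigma,\mu+\mu_k}$ increase with $k$. Their limit $u$ satisfies \eqref{riesz} by monotone convergence. It satisfies \eqref{pde} by \eqref{Uup} and \eqref{Tlow}, and in particular $u\not\equiv+\infty$.
\end{proof}

We end with the equation $u=\mathcal Tu$, where $\mathcal T$ is the operator \eqref{Tgen}. Write $\N_i\sigma_i$ for the potential \eqref{N} formed with $q_i$ and $\sigma_i$, and put
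\[
H=\sum_{i=1}^p\big[\N_i\sigma_i+\G(f^{q_i}d\sigma_i)\big].
\]
The following theorem extends \cite[Theorem 6.1]{V1} and its version with several terms in \cite{SHS}.

\begin{theorem}\label{thm-f}
Suppose $G$ satisfies the {\rm(WDP)}. The equation $u=\mathcal Tu$ has a nontrivial solution if and only if $H\not\equiv+\infty$. This solution is unique, and
\[
c\,H+f\le u\le C\,H+f\qquad d\sigma\textrm{-a.e.},
\]
where $c,C>0$ depend only on $q_1,\dots,q_p$ and $\bb$. The lower bound holds for all nontrivial supersolutions, and the upper bound for all subsolutions.
\end{theorem}

\begin{proof}
Let $u$ be a nontrivial supersolution. For each $i$, Corollary \ref{cor-lower} gives $\G(u^{q_i}d\sigma_i)\ge c(q_i,\bb)\,\N_i\sigma_i$. Also $\G(u^{q_i}d\sigma_i)\ge\G(f^{q_i}d\sigma_i)$, since $u\ge f$ $d\sigma$-a.e. This proves the lower bound and the necessity of $H\not\equiv+\infty$.

Suppose $H\not\equiv+\infty$. Define $u_0$ as in \eqref{iter}, using $q_1$ and $\sigma_1$, and let $u_{j+1}=\mathcal Tu_j$. This sequence increases, and $u_j=v_j+f$ for $j\ge1$, where $v_j=\sum_i\G(u_{j-1}^{q_i}d\sigma_i)$.

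Fix $x$ with $H(x)<\infty$. As in the proof of Lemma \ref{lem-min}(iii), $\int_KG(x,\cdot)\,d\sigma_i<\infty$ for every $i$, so $v_1(x)<\infty$. If $v_j(x)<\infty$, then $v_j$ is the potential of a Radon measure. By \eqref{N} and Young's inequality,
\begin{align*}
v_j(x)\le v_{j+1}(x)&\le\sum_i\Big([\N_i\sigma_i(x)]^{1-q_i}\,v_j(x)^{q_i}+\G(f^{q_i}d\sigma_i)(x)\Big)\\
&\le\tfrac12\,v_j(x)+\tfrac C2\,H(x),
\end{align*}
where $C=C(q_1,\dots,q_p)$. Hence $v_j(x)\le CH(x)$ for all $j$.

The limit $U=\lim_ju_j$ therefore satisfies $U=\mathcal TU$ and $\sum_i\G(U^{q_i}d\sigma_i)\le CH$ in $\Omega$. As $H$ is finite at some point, $U<\infty$ $d\sigma$-a.e. So $U$ is a nontrivial solution, and $U\le CH+f$. By Lemma \ref{lem-comp}, it is the only one, and it dominates every subsolution. If $H\equiv+\infty$, the upper bound is trivial.
\end{proof}

\end{document}
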